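# A short proof that stable interval translation maps are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drach, Staresinic and van Strien proved that stable interval translation maps are dense, and hence that the maps of finite type contain an open dense set. Their proof spans three papers and rests on a transversality theorem and a characterisation of stability. We give a short, self-contained proof of both statements that needs neither. We add a small positive drift to a rational map and then position each discontinuity once.

## 1. Introduction

Fix $r\ge2$ and let $I=[0,1)$. An *interval translation map* on $r$ intervals is a map $T\colon I\to I$ of the form
$$T(x)=x+\gamma_i\qquad\text{for }x\in I_i=[\beta_{i-1},\beta_i),\quad 1\le i\le r,$$
where $0=\beta_0<\dots<\beta_r=1$ and $-\beta_{i-1}\le\gamma_i\le1-\beta_i$. The parameters form a convex set $\mathrm{ITM}(r)\subset\mathbb R^{2r-1}$.

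The sets $T^n(I)$ decrease to the attractor $X(T)=\bigcap_nT^n(I)$, whose closure in $[0,1]$ we denote by $\overline X(T)$. The map is of *finite type* if $T^N(I)=T^{N+1}(I)$ for some $N$. Following [7, 8], $T$ is *stable* if, as $\tilde T$ ranges over some neighbourhood of $T$:

1. the set $\overline X(\tilde T)$ varies continuously in the Hausdorff topology and is homeomorphic to $\overline X(T)$;
2. the number of discontinuities $\tilde\beta_1,\dots,\tilde\beta_{r-1}$ outside $\overline X(\tilde T)$ is constant.

**Theorem.** *For every $r\ge2$, there is an open dense subset of $\mathrm{ITM}(r)$ consisting of stable maps of finite type.*

This contains both Main Theorems I and II of [8].

**Previous results.** Boshernitzan and Kornfeld [1] introduced these maps, found one that is not of finite type, and asked whether almost all are of finite type. The answer is yes for the families of Bruin–Troubetzkoy [4] and Bruin [2], for double rotations (Suzuki–Ito–Aihara [9], Bruin–Clack [3]), and for $r=3$ (Volk [10]). To my knowledge the measure question is open for general $r$, and it is not addressed here.

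The Theorem is due to Drach, Staresinic and van Strien. Theirs is the only earlier proof I know of. It appeared in [5] and was later split into three papers:

- [6] proves a transversality theorem for itinerary vectors and derives a perturbation lemma.
- [7] uses these results to characterise stable maps.
- [8] applies the perturbation lemma repeatedly, in an induction with four cases, until the characterisation is met.

**What is new.** The contribution of this paper is the proof, which quotes no results from the literature. Two ideas are taken from [8]: starting at rational parameters, and making a periodic interval drift across a discontinuity. In [8] one periodic orbit drifts while the others are held fixed, and this requires transversality. Here we simply increase every $\gamma_i$, so that all orbits drift to the right.

Every orbit then passes through short intervals, called gates, lying just to the right of discontinuities. The passage from one gate to the next is a translation followed by reduction modulo the length of the next gate. In each cycle of gates, we position the discontinuities so that the narrowest gate returns onto itself. This forces finite type.

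Stability comes from Lemma 1, which says that a finite type map with rationally independent parameters is stable. That lemma also shows that almost every finite type map is stable, which the appendix of [8] deduces from [6] and [7].

## 2. Generic maps of finite type are stable

The *itinerary* of $x$ is the sequence $w_1w_2\cdots$ defined by $T^t(x)\in I_{w_{t+1}}$. For a word $w=w_1\cdots w_n$ in the letters $1,\dots,r$, put $|w|=n$ and $\gamma(w)=\gamma_{w_1}+\dots+\gamma_{w_n}$, the empty sum being $0$. The points whose itinerary begins with $w$ form the set
$$C(w)=\{x\in I:\ x+\gamma(w_1\cdots w_t)\in I_{w_{t+1}}\text{ for }0\le t<n\}.\tag{1}$$
This is a half-open interval, possibly empty, on which $T^n(x)=x+\gamma(w)$.

Call $T$ *generic* if $1,\beta_1,\dots,\beta_{r-1},\gamma_1,\dots,\gamma_r$ are linearly independent over $\mathbb Q$.

**Lemma 1.** *A generic map $T$ of finite type has an open neighbourhood consisting of stable maps of finite type.*

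*Proof.* Let $T^N(I)=T^{N+1}(I)$ with $N\ge1$. Regard the expressions $\beta_i+\gamma(w)$, for $0\le i\le r$ and $0\le|w|\le N+1$, as functions on $\mathrm{ITM}(r)$. They are affine with integer coefficients, so distinct functions take distinct values at $T$. We can therefore list them, without repetition, so that $f_0<\dots<f_p$ throughout an open neighbourhood $U$ of $T$.

By (1), for any parameters and any $n\ge1$, the $n$-th image of $I$ is
$$\bigcup_{|w|=n}\ \bigcap_{t=1}^n\bigl(I_{w_t}+\gamma(w_t\cdots w_n)\bigr).$$
For $n\le N+1$, each interval in this formula has the form $[f_a,f_b)$, with $a$ and $b$ constant on $U$. So for $n=N,N+1$ there is a fixed index set $K_n$ such that
$$\tilde T^n(I)=\bigcup_{k\in K_n}\bigl[f_{k-1}(\tilde T),f_k(\tilde T)\bigr)\qquad\text{for all }\tilde T\in U.$$
Taking $\tilde T=T$ gives $K_N=K_{N+1}$. Hence every $\tilde T\in U$ is of finite type, and
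$$\overline X(\tilde T)=\bigcup_{k\in K_N}\bigl[f_{k-1}(\tilde T),f_k(\tilde T)\bigr].$$
These sets vary continuously and are all homeomorphic. Each discontinuity is one of the functions $f_k$, and it lies in $\overline X(\tilde T)$ exactly when $k$ or $k+1$ belongs to $K_N$. Thus every map in $U$ is stable. ∎

It remains to find a generic map of finite type in a given non-empty open set $V\subset\mathrm{ITM}(r)$.

## 3. Adding a drift to an integer map

Pick $(\beta^*,\gamma^*)\in V$ at which all the inequalities defining $\mathrm{ITM}(r)$ are strict. Let $M$ be a large multiple of $r$. Choose integers $b_i$ and $c_i$ within distance $r$ of $M\beta_i^*$ and $M\gamma_i^*$ respectively, such that $b_0=0$, $b_r=M$ and
$$b_i\equiv i,\qquad c_i\equiv0\pmod r.$$
For large $M$ we have $b_{i-1}<b_i$ and $-b_{i-1}<c_i<M-b_i$.

From now on we rescale by $M$, so that $I=[0,M)$ and $\beta_r=M$. This affects neither genericity nor finite type. We consider the maps $T$ with
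$$b_i<\beta_i<b_i+\tfrac14\quad(1\le i<r),\qquad c_i<\gamma_i<c_i+\tfrac1{8M}\quad(1\le i\le r).\tag{2}$$
Fix $M$ so large that all these maps, scaled back, lie in $V$.

We compare $T$ with the map $S$ of the finite set $Z=\{0,\dots,M-1\}$ given by
$$S(m)=m+c_i\qquad\text{for }b_{i-1}\le m<b_i.$$
Itineraries of $S$ refer to the intervals $[b_{i-1},b_i)$. Note that $S$ preserves residues modulo $r$.

Let $P$ be the set of $j\in\{1,\dots,r\}$ for which $b_j-1$ is $S$-periodic. Then $r\notin P$, because $M-1\notin S(Z)$. For $j\in P$, let $u_j$ be the $S$-itinerary of $b_j-1$ over one minimal period. This word begins with $j$ and has length at most $M$.

**Lemma 2.** *The $S$-itinerary of every $m\in Z$ begins with a word $vu_j$, where $j\in P$ and $|vu_j|\le2M$. The word $v$ may be empty.*

*Proof.* Let $O$ be the periodic orbit that $m$ eventually enters. If $O$ contains none of the points $b_j-1$, then $O+1$ is a periodic orbit with the same itineraries. We cannot shift to the right for ever, so after finitely many shifts we reach an orbit containing some $b_j-1$. Thus $j\in P$, and some point of $O$ has itinerary $u_ju_j\cdots$. The orbit of $m$ reaches this point in fewer than $M$ steps. ∎

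**Lemma 3.** *Let $T$ satisfy (2).*

*(a) Let $m\in Z$ have residue $j\in\{0,\dots,r-1\}$ modulo $r$, and let $\beta_j-b_j\le\theta\le\frac12$. Then the $T$-itinerary of $m+\theta$ and the $S$-itinerary of $m$ have the same first $2M$ letters.*

*(b) For $j\in P$, the interval $C(u_j)$ is non-empty and has right endpoint $\beta_j$.*

*Proof.* Suppose that the $S$-itinerary of $m$ begins with $w$, where $|w|\le2M$. For $0\le t<|w|$, write
$$i=w_{t+1},\qquad k=S^t(m),\qquad y=m+\theta+\gamma(w_1\cdots w_t).$$
By the definition of $S$ and by (2),
$$k\equiv m\pmod r,\qquad b_{i-1}\le k\le b_i-1,\qquad k+\theta\le y<k+\theta+\tfrac14.$$
By (1), to prove $m+\theta\in C(w)$ we must check that $\beta_{i-1}\le y<\beta_i$ for every $t$.

(a) We have $y<k+1\le b_i\le\beta_i$. If $k>b_{i-1}$, then $y\ge k>\beta_{i-1}$. If $k=b_{i-1}$, then comparing residues gives $i-1=j$, so $y\ge b_j+\theta\ge\beta_j=\beta_{i-1}$.

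(b) Take $m=b_j-1$, $w=u_j$ and $m+\theta\in[b_j,\beta_j)$, so that $1\le\theta<\frac54$. For every $t$ we have $y\ge k+1>\beta_{i-1}$. If $t=0$, then $i=j$ and $y=m+\theta<\beta_j$. If $t>0$, then $k+1$ is congruent to $j$ but differs from $b_j$, since the period is minimal. Hence $k+1\ne b_i$, and $y<k+2\le b_i\le\beta_i$. We conclude that
$$[b_j,\beta_j)\subset C(u_j)\subset[\beta_{j-1},\beta_j),$$
which proves (b). ∎

For $j\in P$ put $d_j=\gamma(u_j)$. The integers $c_i$ sum to zero along $u_j$, so (2) gives $0<d_j<\frac18$. Define the *gate*
$$G_j=[\beta_j,\beta_j+d_j),$$
and let $\pi_j\colon\mathbb R\to G_j$ be reduction modulo $d_j$.

Using Lemma 2, fix for each $j\in P$ an index $\sigma(j)\in P$ and a word $v_j$ such that the $S$-itinerary of $b_j$ begins with $v_ju_{\sigma(j)}$, where $|v_ju_{\sigma(j)}|\le2M$. Put $s_j=\gamma(v_j)$. The map $\sigma\colon P\to P$ and the numbers $d_j,s_j$ do not depend on the $\beta_i$.

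Below, *bounded time* means a number of steps bounded independently of the starting point.

**Lemma 4.** *Let $T$ satisfy (2). Every point of $I$ reaches a gate in bounded time. Every $x\in G_j$ reaches $\pi_{\sigma(j)}(x+s_j)\in G_{\sigma(j)}$ in positive bounded time.*

*Proof.* On the interval $C(u_j)$, whose right endpoint is $\beta_j$, the map $T^{|u_j|}$ adds $d_j$. So the orbit of $z\in C(u_j)$ visits $z+d_j,z+2d_j,\dots$, up to and including the first term that is at least $\beta_j$. That term is $\pi_j(z)$. Hence
$$\text{every }z\in C(u_j)\text{ reaches }\pi_j(z)\text{ in positive bounded time.}\tag{3}$$

Modulo $1$, each step of $T$ advances a point by one of the numbers $\gamma_i-c_i\in(0,\frac14)$. So every orbit reaches, in bounded time, a point $m+\theta$ with $m\in Z$ and $\frac14\le\theta\le\frac12$. By Lemmas 2 and 3(a), it then enters some $C(u_j)$ within $2M$ steps. By (3) it goes on to $G_j$.

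If $x\in G_j$, then $x=b_j+\theta$ with $\beta_j-b_j\le\theta<\frac38$. By Lemma 3(a), its itinerary begins with $v_ju_{\sigma(j)}$. Thus $T^{|v_j|}(x)=x+s_j\in C(u_{\sigma(j)})$, and (3) applies. ∎

## 4. Positioning the discontinuities

Fix $\gamma_1,\dots,\gamma_r$ as in (2), with $1,\gamma_1,\dots,\gamma_r$ linearly independent over $\mathbb Q$. This fixes all $d_j$ and $s_j$.

We now choose the $\beta_j$ one at a time, each from a non-empty open subset of $(b_j,b_j+\frac14)$. At each choice we also avoid the rational span of $1$ and the parameters already chosen, which is countable. The resulting map is then generic.

Consider a cycle $j_0\mapsto j_1\mapsto\dots\mapsto j_\ell=j_0$ of $\sigma$, of minimal period $\ell\ge1$. Number it so that $d=d_{j_0}$ is the smallest of its gate lengths. Choose $\beta_{j_0}$ freely and put $J_0=G_{j_0}$. For $t=1,\dots,\ell$ in turn, we arrange that
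$$J_t=\pi_{j_t}\bigl(J_{t-1}+s_{j_{t-1}}\bigr)$$
is again a half-open interval of length $d$. Write $j=j_t$ and $J_{t-1}+s_{j_{t-1}}=[a,a+d)$. The number $a$ depends only on choices already made.

- If $d_j=d$, then $J_t$ is all of $G_j$, whatever the value of $\beta_j$. If $t<\ell$, choose $\beta_j$ freely.
- If $d_j>d$, then $t<\ell$, so $\beta_j$ has not yet been chosen. Choose it in the open set $(a+d-d_j,\,a)+d_j\mathbb Z$, which meets $(b_j,b_j+\frac14)$ because $d_j<\frac18$. Then $G_j$ contains a translate of $[a,a+d)$ by a multiple of $d_j$, and this translate is $J_t$.

At $t=\ell$ the first case applies, so $J_\ell=G_{j_0}=J_0$.

Distinct cycles of $\sigma$ are disjoint, so we can do this for every cycle. Choose any remaining $\beta_j$ freely. Let $T$ be the resulting generic map, and let $A$ be the union of the selected gates $G_{j_0}$, one for each cycle.

By Lemma 4 and the equality $J_\ell=J_0$, every point of $A$ is the image of a point of $A$ under a positive iterate of $T$. Repeating this, each point of $A$ lies in $T^n(I)$ for arbitrarily large $n$. Hence $A\subset X(T)$.

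Every $\sigma$-orbit in the finite set $P$ enters a cycle. So, again by Lemma 4, there is an $N$ such that every point of $I$ reaches $A$ within $N$ steps. Since $X(T)$ is forward invariant,
$$T^N(I)\subset X(T)\subset T^{N+1}(I)\subset T^N(I).$$
Thus $T$ is of finite type.

We have shown that generic maps of finite type are dense in $\mathrm{ITM}(r)$. The union of the neighbourhoods given by Lemma 1 is therefore an open dense set of stable maps of finite type. This proves the Theorem. ∎
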